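# Arnold–Viro inequalities without restrictions on the singularities

Claude

*Autonomous unpublished manuscript*

## §1. Introduction

**1.1. The subject of the paper.** Let $X$ be a real projective variety of dimension $d=2n\ge2$. The letter $X$ also denotes its set of complex points, $c$ is the complex conjugation, and $\mathbb RX$ is the real part. If $X$ is nonsingular, its intersection form induces a form $\psi$ on $H_d(\mathbb RX)$. Inequalities of Arnold type bound the inertia indices $\sigma_\pm$ and the nullity $\sigma_0$ of $\psi$. Those involving $\sigma_0$ require an estimate of the number of relations among real cycles,
$$\delta=\dim\ker\bigl(H_d(\mathbb RX)\to H_d(X)\bigr).$$

For singular $X$, such inequalities have been known when $X$ or $X/c$ is a rational homology manifold near $\mathbb RX$. We remove this assumption, and strengthen the inequalities where it holds, for two types of varieties.

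- **(D)** $X$ is the double covering $z^2=f$ of $\mathbb{CP}^d$, where $f$ is any square-free real form of degree $2k$. We put $A=\{f=0\}$ and $U=\mathbb{CP}^d\setminus A$. The real part lies over $\{f\ge0\}$. The other real structure is obtained by replacing $f$ with $-f$.
- **(C)** $X\subset\mathbb{CP}^N$ is a real complete intersection with isolated singularities.

In both cases $\pi$ denotes the given map to projective space, and $H_j(X)_0=\ker\pi_*$.

**1.2. The inequalities of Arnold, Viro and Finashin.** Arnold [A] treated double planes branched along nonsingular curves. Zvonilov [Z] and Viro [V] allowed nodes, and Kharlamov and Viro improved the estimate of $\delta$ for nodal curves (see [F2, 1.2]). The most general results known to me are due to Finashin [F1, F2].

Suppose that the singularities of $X$ are isolated. Let $\mu^\pm$ and $\mu^0$ be the inertia indices and the nullity of the sum of their Milnor forms, and let $M$ be the union of their links. Put
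$$\mathfrak p=\tfrac12(\mu^++\mu^0),\qquad \beta=\dim H_{d-1}(M)^c,\qquad q=\tfrac12b_{d+1}(X).$$
For a plane curve $A$, let $r$ be the number of irreducible components. Let $\nu=1$ if one of them has odd degree, and $\nu=0$ otherwise. Assuming that $X/c$ is a rational homology manifold near $\mathbb RX$, Theorem 1.3.1 of [F2] bounds $\sigma_\pm$ and gives
$$\begin{aligned}\sigma_++\sigma_0&\le\tfrac12(k-1)(k-2)-\mathfrak p+\beta+(r-\nu),\\ \sigma_-+\sigma_0&\le\tfrac32k(k-1)+\tfrac12\chi(\mathbb RX)-\tfrac12\mu^-+(r-\nu).\end{aligned}\tag{1-1}$$

For higher dimensions put
$$\rho_0=\begin{cases}\dim\ker\bigl(H_d(A;\mathbb F_2)\to H_d(\mathbb{CP}^d;\mathbb F_2)\bigr)&\text{in case (D)},\\ b_{d+1}(X;\mathbb F_2)+1&\text{in case (C)}.\end{cases}$$
The inequalities of [F2] for isolated singularities use $\rho_0+n-1$ as a bound for $\delta$; see [F2, 1.3 and (3-6)]. Finashin observed that his estimate of $\delta$ for non-isolated singularities is not sharp for generic hyperplane arrangements, and he treated these separately.

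**1.3. The results.** Call a class in $H_d(X)$ *regular* if it is represented by a cycle that avoids $\operatorname{Sing}X$. Regular classes have well-defined intersection numbers. Let $\mathcal Z\subset H_d(\mathbb RX)$ consist of the real cycles whose classes in $X$ are regular, and let $\psi$ be the induced form on $\mathcal Z$. From now on $\sigma_\pm,\sigma_0$ refer to this form. Under the hypotheses of (1-1), $\mathcal Z=H_d(\mathbb RX)$ and $\psi$ is Finashin's form up to a positive factor (see 2.2).

Let $H\subset H_d(X)_0$ be the space of regular classes. Let $b^\pm$ be its inertia indices and $T$ the trace of $c$ on it. With $\varkappa=(-1)^n$, put
$$B^{-\varkappa}=\tfrac12b^{-\varkappa},\qquad B^{\varkappa}=\tfrac12(b^{\varkappa}+T).$$
In case (D), let $x\in H^1(U;\mathbb F_2)$ be the class of the covering and $h\in H^2(U;\mathbb F_2)$ the hyperplane class. Put $e_i=\dim H_{d+i}(X)_0^c$ and
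$$\rho=\sum_{j\text{ odd}}b_j(U;\mathbb F_2)-\#\{i\ge1: xh^i\ne0\},\qquad \Delta=\rho-e_1+e_2-e_3+\cdots .$$

**1.3.1. Theorem.** *For every $X$ of type* (D),
$$\sigma_\pm\le B^\pm,\qquad \delta\le\Delta,\qquad \sigma_\pm+\sigma_0\le B^\pm+\Delta .$$
*All these are equalities whenever $A$ is a union of real hyperplanes, generic or not.*

For isolated singularities the bounds become explicit. Let $X^\tau$ be a nonsingular perturbation of $X$, and put $\lambda^+=b_d^+(X^\tau)-1$, $\lambda^-=b_d^-(X^\tau)$.

**1.3.2. Theorem.** *Let $X$ be of type* (C), *or of type* (D) *with isolated singularities. Then $\sigma_\pm\le B^\pm$, where*
$$B^{-\varkappa}=\tfrac12(\lambda^{-\varkappa}-\mu^{-\varkappa}-\mu^0)+q,\qquad B^{\varkappa}=\tfrac12\bigl(\lambda^{\varkappa}-\mu^{\varkappa}+\chi(\mathbb RX)-1\bigr)-\beta+q .$$
*Moreover,*
$$\delta+q\le\rho_0,\qquad \sigma_\pm+\sigma_0\le(B^\pm-q)+\rho_0 .$$

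Thus the term $n-1$ disappears. Equality $\delta=\rho_0=1$ occurs for double coverings of every even dimension and degree (see 5.2).

For curves we can say more. Call $p\in\operatorname{Sing}A$ *essential* if the Milnor form of $X$ over $p$ is degenerate. Let $A^*$ be the complement in $A$ of the real points and the essential points. Put $s=b_0(A^*)$ and $\bar s=b_0(A^*/c)$. The components of $A^*/c$ split $A$ into $\bar s$ real curves. Let $\nu^*=1$ if one of these has odd degree, and $\nu^*=0$ otherwise. Let $\theta=1$ if $s=2\bar s$, and $\theta=0$ otherwise. Put
$$\rho^*=\bar s-\nu^*-1+\theta .$$
We always have $\rho^*\le r-\nu-1+\theta$, since $\nu^*<\nu$ forces $\bar s<r$.

**1.3.3. Theorem.** *For every reduced real plane curve of degree $2k$ we have $\delta+q\le\rho^*$ and*
$$\begin{aligned}\sigma_+&\le\tfrac12(k-1)(k-2)-\mathfrak p+q,\\ \sigma_++\sigma_0&\le\tfrac12(k-1)(k-2)-\mathfrak p+\rho^*,\\ \sigma_-&\le\tfrac32k(k-1)+\tfrac12\chi(\mathbb RX)-\tfrac12\mu^--\beta+q,\\ \sigma_-+\sigma_0&\le\tfrac32k(k-1)+\tfrac12\chi(\mathbb RX)-\tfrac12\mu^--\beta+\rho^*.\end{aligned}$$
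*If $\delta'$ is the number $\delta$ for $-f$, then also $\delta+\delta'+2q\le s-1$. The bound $\delta+q\le\rho^*$ is attained for any prescribed degrees of the irreducible components.*

Under Finashin's hypothesis, the first and third inequalities are contained in [F2, §4]. The other two improve (1-1) by $\beta+(r-\nu-\rho^*)$.

Both gains can be large. Four general members of a real pencil of degree $k/2$ with distinct non-real base points have $\beta=k^2/4$. The second gain is present even for nodal curves: if the components are linked together by non-real nodes, then $\rho^*\le1$ for every $r$.

For non-isolated singularities I do not reduce $B^\pm$ and $\Delta$ to local invariants. I also do not claim that the bounds on $\sigma_\pm$ are attained for every collection of singularities.

**1.4. Conventions and sources of the methods.** Coefficients are real unless indicated. The superscript $BM$ denotes Borel–Moore homology, and the superscript $c$ denotes invariants. As $d$ is even, $c$ preserves orientations, so Poincaré duality is equivariant.

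Regular cycles are analogous to the regularizable twisted cycles of hypergeometric theory [AK]. The Hodge-theoretic argument follows Kharlamov [Kh] and [F2, §8]. For the comparison of twisted and modular Betti numbers see [PS]. Relations among the real components of nonsingular varieties were estimated by Krasnov [Kr], and I claim no novelty for that case.

## §2. The complex intersection form on regular cycles

**2.1. Basic properties.** Put $V=X\setminus\operatorname{Sing}X$. A cycle in $V$ that bounds in $X$ vanishes in $H_d^{BM}(V)$. It therefore has zero intersection with all compact cycles in $V$, which shows that $\psi$ is well defined. Real cycles lie in $H_d(X)_0^c$, since a real projective space has no real homology in positive even degrees.

In case (D), $H_*(X)_0$ is the anti-invariant part of the homology for the deck transformation. We mark such parts by a minus sign. Let $\mathcal L$ be the local system on $U$ with fibre $\mathbb Z$ defined by the covering, and let $L=\mathcal L\otimes\mathbb R$. The deck transformation is the identity over $A$. Hence
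$$H_j(X)_0=H_j^{BM}(V)^-=H_j^{BM}(U;L)\cong H^{2d-j}(U;L),\qquad H_j(V)^-=H_j(U;L),\tag{2-1}$$
the last identity following by duality.

The involution $c$ acts on $L$, and over $\mathbb RU$ it acts by the sign of $f$. The deck-invariant part of $H_d(\mathbb RX)$ embeds in $H_d(\mathbb{RP}^d)=0$. Therefore
$$H_d(\mathbb RX)=H_d^{BM}(\mathbb RU;L)^c.\tag{2-2}$$

**2.1.1. Lemma.** *The form on $H$ is non-degenerate. If $b^\pm(H^c)$ are the inertia indices of $H^c$, then*
$$\sigma_0\ge\delta,\qquad \sigma_\pm+\sigma_0-\delta\le b^\pm(H^c).$$
*These are equalities if $\mathcal Z\to H^c$ is onto.*

*Proof.* By duality, the form on the image of $H_d(V)\to H_d^{BM}(V)$ is non-degenerate. In case (D), $H$ is the anti-invariant part of this image. In case (C), $H_d(X)=H_d^{BM}(V)$, and $H$ is the orthogonal complement in this image of the class of a generic $n$-dimensional linear section. That class has positive square. So $H$ is non-degenerate in both cases, and hence so is $H^c$.

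The map $\mathcal Z\to H^c$ has kernel of dimension $\delta$. Its image has inertia indices $\sigma_\pm$ and nullity $\sigma_0-\delta$. For a subspace of a non-degenerate space, each inertia index plus the nullity is at most the corresponding index of the ambient space. ∎

**2.2. Local description for isolated singularities.** Remove small invariant conical neighbourhoods of the singular points. This leaves a compact manifold $X'$ with boundary $M=\bigsqcup M_p$. Let $\Gamma_i$ be the orientable components of $\mathbb RX'$, with fixed orientations. A real cycle is a combination $\Gamma=\sum m_i\Gamma_i$, and it cuts a cycle $\gamma_p$ on each real link.

Let $\xi$ be a vector field on $\mathbb RX'$ which along $M$ points away from the singular points. Let $\tilde\gamma_p$ be the shift of $\gamma_p$ along $\sqrt{-1}\,\xi$.

**2.2.1. Proposition.** *The cycle $\Gamma$ is regular if and only if every $\gamma_p$ bounds in $M_p$. For regular $\Gamma,\Gamma'$,*
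$$\psi(\Gamma,\Gamma')=\varkappa\sum_i m_im_i'\chi(\Gamma_i)+\sum_p\operatorname{lk}(\gamma_p,\tilde\gamma'_p).$$

*Proof.* The first claim is the exact sequence of $(X',M)$, since $H_d(X',M)=H_d(X)$.

For the second, take $\xi$ generic and shift $\Gamma'$ along $\sqrt{-1}\,\xi$. Each zero of $\xi$ contributes $\varkappa$ times its index, and the Poincaré–Hopf theorem gives the first sum. Cap $\gamma_p$ by a chain in $M_p$, and cap $\tilde\gamma'_p$ in a parallel copy of $M_p$ closer to $p$. The additional intersections give the linking numbers. ∎

This is the formula of [F2, §2]. It remains meaningful because linking numbers need only that the cycles bound. If $M_p/c$ is a rational homology sphere, then $H_{d-1}(M_p)^c=0$. So under Finashin's hypothesis every real cycle is regular and $\psi$ is his form, up to the factor $2$ arising from the passage to $X/c$.

## §3. The inequalities for double coverings and complete intersections

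**3.1. Two estimates.** The first statement is proved in Appendix B.

**3.1.1. Proposition.** *In cases* (C) *and* (D), *$b^\pm(H^c)=B^\pm$. If the singularities are isolated, then $c$ has trace zero on $H_{d+1}(X)$.*

For the second, let $W$ be any nonsingular real quasi-projective variety of dimension $d=2n$. Let $\mathcal L$ be a $c$-equivariant local system on $W$ with fibre $\mathbb Z$, and put $L=\mathcal L\otimes\mathbb R$. Let $x\in H^1(W;\mathbb F_2)$ be its Stiefel–Whitney class, and let $h\in H^2(W;\mathbb F_2)$ be the class of an algebraic line bundle defined over $\mathbb R$.

Put $W^*=W\setminus\mathbb RW$. Duality gives $H^j(W;L)=H^j(W^*;L)$ for $j<d-1$, and an equivariant exact sequence
$$0\to H^{d-1}(W;L)\to H^{d-1}(W^*;L)\to H_d^{BM}(\mathbb RW;L)\to H_d^{BM}(W;L)\to H^d(W^*;L).\tag{3-1}$$
Put $a_j=\dim H^j(W;L)^c$. Let $\delta(W)$ be the dimension of the kernel of $H_d^{BM}(\mathbb RW;L)^c\to H_d^{BM}(W;L)$.

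**3.1.2. Theorem.** *We have*
$$\delta(W)+\sum_{j<d}(-1)^{j+1}a_j\ \le\sum_{j<d,\ j\text{ odd}}b_j(W;\mathbb F_2)-t,$$
*where $t$ is the number of $i\in[1,n-1]$ with $xh^i\ne0$. If $\mathcal L=\mathbb Z$ with trivial action, one may instead take for $t$ the number of even $i\in[2,n-1]$ with $h^i\ne0$.*

The proof is given in Appendix A.

*Proof of the inequalities in Theorem 1.3.1.* Apply Theorem 3.1.2 to $W=U$. By (2-1) and (2-2), $\delta(U)=\delta$ and $a_{d-i}=e_i$. Since $U$ is affine, its cohomology vanishes above degree $d$, so the right-hand side is $\rho$. Thus $\delta\le\Delta$. Now use Lemma 2.1.1 and Proposition 3.1.1. ∎

The assertion about equality is proved in 5.1.

**3.2. Proof of Theorem 1.3.2.** Write $X^\tau=X'\cup F$, where $F$ is the union of the Milnor fibres. Each of them is homotopy equivalent to a wedge of $d$-spheres [L], and collapsing each to a point gives $X$. Hence $H_j(X)=H_j(X^\tau)\cong H_j(\mathbb{CP}^d)$ for $j\ne d,d+1$. There is also an exact sequence
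$$0\to H_{d+1}(X)\to H_d(F)\to\Lambda\to H_d(X)_0\to0,\qquad\Lambda=H_d(X^\tau)_0 .$$

*Inertia indices.* The space $\Lambda$ is non-degenerate, with indices $\lambda^\pm$. The image $S$ of $H_d(F)$ has indices $\mu^\pm$ and nullity $\mu^0-2q$. By the sequence of the pair $(X^\tau,X')$, the classes of $\Lambda$ that come from $X'$ form $S^\perp$. So $H=S^\perp/(S\cap S^\perp)$, and
$$b^\pm=\lambda^\pm-\mu^\pm-\mu^0+2q.\tag{3-2}$$

*The trace.* By the Lefschetz formula and Proposition 3.1.1, the trace of $c$ on $H_d(X)_0$ is $\chi(\mathbb RX)-1$. Since $H_{d-1}(X)=0$, the pair $(X',M)$ gives the exact sequence
$$0\to H\to H_d(X)_0\to H_{d-1}(M)\to H_{d-1}(X')\to0 .$$
The trace on $H_{d-1}(X')\cong H^{d+1}(X)$ is zero. The space $H_{d-1}(M)$ has dimension $\mu^0$, so the trace on it is $2\beta-\mu^0$. Thus
$$T=\chi(\mathbb RX)-1-2\beta+\mu^0.$$
Together with (3-2), this gives the formulae for $B^\pm$.

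*Relations in case* (D). We have $e_1=q$ and $e_i=0$ for $i>1$. The hypersurface $\{f=1\}\subset\mathbb C^{d+1}$ is a $\mathbb Z/2k$-covering of $U$, and it is $(d-2)$-connected by [KM]. Hence
$$H^j(\mathbb Z/2k;\mathbb F_2)\to H^j(U;\mathbb F_2)$$
is bijective for $j\le d-2$ and injective for $j=d-1$. In degree $2i+1$ the source is spanned by a class mapping to $xh^i$. So $xh^i\ne0$ for $i\le n-1$, and $b_j(U;\mathbb F_2)=1$ for odd $j<d-1$. Therefore
$$\rho=b_{d-1}(U;\mathbb F_2)=b_{d+1}(\mathbb{CP}^d,A;\mathbb F_2)=\rho_0,$$
and Theorem 1.3.1 gives $\delta+q\le\rho_0$.

*Relations in case* (C). Apply Theorem 3.1.2 to $W=V$ with trivial coefficients, so that $\delta(V)=\delta$. For $j\le d-2$, restriction identifies $H^j(X^\tau)$ with $H^j(X')=H^j(V)$, over both $\mathbb R$ and $\mathbb F_2$. By the Lefschetz theorem, these groups vanish for odd $j$ and are spanned by a power of the hyperplane class for even $j$.

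Thus $t$ is the number of even $i\in[2,n-1]$. For $j\le d-2$ we have $a_j=1$ if $4\mid j$, and $a_j=0$ otherwise; there are $t+1$ such multiples of $4$. Finally, $H^{d-1}(V)=H_{d+1}(X)$ over both fields, so $a_{d-1}=q$. The theorem gives
$$\delta+q-(t+1)\le b_{d+1}(X;\mathbb F_2)-t,$$
that is, $\delta+q\le\rho_0$.

The remaining inequalities follow from Lemma 2.1.1 and Proposition 3.1.1. ∎

## §4. The inequalities for plane curves

For a double plane, $\lambda^+=(k-1)(k-2)$ and $\lambda^-=3k(k-1)+1$. By Theorem 1.3.2 and Lemma 2.1.1, the four inequalities of Theorem 1.3.3 follow from $\delta+q\le\rho^*$.

**4.1. Reduction modulo 2.** Put $U^*=U\setminus\mathbb RU$ and $K=H^1(U^*;\mathcal L)$. By (3-1), the invariant and anti-invariant parts of $K\otimes\mathbb R$ have dimensions $\delta+q$ and $\delta'+q$.

For a non-trivial local system $\mathcal L$ with fibre $\mathbb Z$ on a connected complex, $H^0(\mathcal L)=0$ and
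$$\operatorname{Tors}H^1(\mathcal L)\cong H^0(\mathcal L\otimes\mathbb Q/\mathbb Z)=\mathbb Z/2 .$$
The generator $u_0$ reduces modulo $2$ to the Stiefel–Whitney class. In particular $\dim K/2K=\operatorname{rk}K+1$.

The reduction $u\mapsto\bar u$ embeds $K/2K$ in $H^1(U^*;\mathbb F_2)$. The space $\mathbb{CP}^2\setminus\mathbb{RP}^2$ retracts to a conic without real points, so it is simply connected. Hence $H_1(U^*;\mathbb F_2)$ is generated by meridians of $A$. We may therefore regard $\bar u$ as a locally constant $\mathbb F_2$-valued function on the nonsingular part of $A\setminus\mathbb RA$. In these terms $\bar u_0=1$.

**4.1.1. Lemma.** *For every $u\in K$, the function $\bar u$ is constant on each component of $A^*$.*

*Proof.* Let $p$ be a non-real singular point which is not essential, and let $B_p$ be a small ball around it. Then $H^1(B_p\setminus A;L)=H^1(M_p)^-=0$. So the restriction of $u$ to $B_p\setminus A$ is torsion, and its reduction is $0$ or $x$. In either case $\bar u$ takes the same value on all branches at $p$. ∎

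It follows that $\operatorname{rk}K+1\le s$, which is the inequality $\delta+\delta'+2q\le s-1$.

**4.2. Proof of the bound $\delta+q\le\rho^*$.** Let
$$K_+=\{u\in K: c^*u-u\in\{0,u_0\}\}.$$
This subgroup contains $u_0$ and has rank $\delta+q$, and $K/K_+$ is torsion free. Its reductions therefore form a space of dimension $\delta+q+1$.

The subgroup $K^c$ has index at most $2$ in $K_+$. If $c^*u=u+u_0$, then $\bar u\circ c=\bar u+1$. In that case no component of $A^*$ is invariant, so $\theta=1$. It thus suffices to show that the reductions of $K^c$ span a space of dimension at most $\bar s-\nu^*$.

The involution $c$ acts freely on $U^*$, and $H^0(U^*;\mathcal L)=0$. By the spectral sequence of the covering $U^*\to Y=U^*/c$, every $u\in K^c$ comes from $H^1(Y;\mathcal L)$. Hence $\bar u$ comes from $H^1(Y;\mathbb F_2)$. In particular it is given by its values $\bar u_1,\dots,\bar u_{\bar s}$ on the components of $A^*/c$.

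Let $m_1,\dots,m_{\bar s}$ be the degrees of the corresponding real curves. Take a real conic $Q$ without real points and transversal to $A$. The closed surface $Q/c$ meets the $j$-th component of $A^*/c$ in $m_j$ points. The sum of the meridians at all these points bounds modulo $2$ in $Y$, so
$$\sum_j m_j\bar u_j=0.$$
This condition is non-trivial exactly when $\nu^*=1$. ∎

## §5. Sharpness of the inequalities

Put $\Omega=\mathbb{CP}^d\setminus\mathbb{RP}^d$ and $Q=\{\sum y_i^2=0\}$. Each point of $\Omega$ lies on a unique real line. The non-real points of a real line form two half-planes, each containing one point of $Q$. This defines an equivariant fibration $\varphi:\Omega\to Q$ with contractible fibres, and identifies $Q$ with the space of oriented real lines.

**5.1. Arrangements of hyperplanes.** We prove the last assertion of Theorem 1.3.1. The generic case is [F2, Theorem 6.1.2]. For the classical role of chambers in the homology of arrangements see [AK, Y].

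A real hyperplane either contains a fibre of $\varphi$ or misses it. So $U^*=U\setminus\mathbb RU$ is homotopy equivalent to $Q\cap U$, and $Y=U^*/c$ to $(Q\cap U)/c$. The variety $Q\cap U$ is nonsingular and affine of dimension $d-1$, and $c$ acts freely on it. An invariant strictly plurisubharmonic Morse exhaustion shows that $U^*$ and $Y$ have the homotopy type of complexes of dimension at most $d-1$.

Hence $H^d(U^*;L)=0$. By (3-1), every class in $H_d(X)_0^c$ is represented by a real cycle. In particular $\mathcal Z\to H^c$ is onto, so $\sigma_\pm=B^\pm$ and $\sigma_0=\delta$.

To compute $\delta$ we use the identity (6-3) of Appendix A. Its term $g_d$ vanishes because $H^d(Y;\mathcal L)=0$. The ring $H^*(U;\mathbb F_2)$ is generated by the classes of the double coverings $\sqrt{l_i/l_1}$, where $l_i$ are the linear factors of $f$ [OT]. These coverings are defined over $\mathbb R$. So every class lifts to equivariant cohomology, and the term $z$ in (6-3) vanishes too. Finally $h=0$ on $U$, so $t=0$. Thus $\delta=\Delta$. ∎

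**5.2. Nonsingular hypersurfaces.** Let $A$ be a small nonsingular perturbation of $k$ concentric spheres in $\mathbb R^d$ centred at $0$, with $f(0)<0$. Here $\{f=1\}$ is $(d-1)$-connected, so $\rho_0=1$. We show that $\delta=1$.

Work in the affine chart. For $v\in S^{d-1}$, the polynomial $f(tv)$ has $2k$ simple real roots. So $\sqrt{f(tv)}$ has a continuous branch on $S^{d-1}\times\{\operatorname{Im}t\ge0\}$ with a fixed value at $t=0$. Adding $t=\infty$, we obtain a map $S^{d-1}\times D^2\to X$. Its boundary is a null-homologous cycle lying over $\mathbb{RP}^d$.

This cycle is the sum of a real cycle for $f$ and a real cycle for $-f$. They lie in different eigenspaces of $c$, so each is null-homologous. A real point just outside the innermost sphere is the image of $(v,t)$ and of $(-v,-t)$. The two continuations of $\sqrt f$ to this point pass a simple root on opposite sides, so they end on different sheets. The real cycle for $f$ therefore has multiplicity $\pm1$ there and is non-zero. ∎

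**5.3. Curves with components of prescribed degrees.**

**5.3.1. Proposition.** *Let $m_1,\dots,m_r$ be positive integers with even sum. There is a real curve with nonsingular irreducible components of these degrees such that, for a suitable sign of $f$,*
$$\delta+q=\rho^*=r-\nu.$$
*If $m_1\ge3$, there is also one with $\theta=0$ and $\delta+q=\rho^*=r-\nu-1$.*

*Proof.* Suppose that $A$ is transversal to $Q$. Let $O\subset Q$ be the complement of disjoint closed discs and annuli, each containing a point of $A$ in its interior. Assume that $A$ misses $\overline O$, and that the real lines belonging to $O$ meet $A$ only at real points.

A compactly supported closed $L$-valued $1$-form on $O$ pulls back by $\varphi$ and extends by zero to $U^*$. So the map $H^1_c(O;L)\to H^1(Q\setminus A;L)$ factors through $H^1(U^*;L)$. This map is injective, because $L$ has no non-zero sections on the removed pieces punctured at $A$. Consequently
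$$\delta+\delta'+2q\ge\dim H^1_c(O;L)=-\chi(O)+\#\{\text{components of }O\text{ on which }L\text{ is trivial}\}.\tag{5-1}$$

Choose distinct real lines $\ell_1,\dots,\ell_r$. In the affine chart with $\ell_j$ at infinity, take a nonsingular curve of degree $m_j$ that meets every real line through the origin in $m_j$ distinct real points. A perturbation of concentric circles will do, with a distant line added if $m_j$ is odd. Enlarge this curve by a large homothety, and call the result $A_j$.

Then $A_j$ is close to the divisor $m_j\ell_j$, and every real line not close to $\ell_j$ meets it only at real points. Perturbing slightly, we make $A=\bigcup A_j$ transversal to $Q$. Let $O$ be the complement of $2r$ small discs around the points of $Q\cap\bigcup\ell_j$. The monodromy of $L$ around a disc belonging to $\ell_j$ is $(-1)^{m_j}$. So (5-1) gives $\delta+\delta'+2q\ge2r-1-\nu$. For one sign of $f$ we get $\delta+q\ge r-\nu\ge\rho^*$, and equality follows from §4.

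For the second claim, replace $A_1$ by a nonsingular curve with connected $A_1\setminus\mathbb RA_1$ that meets some real line in $m_1$ distinct real points. Such a curve is obtained by smoothing $m_1\ge3$ generic real lines in a way compatible with no choice of their orientations. Contract it by a homothety until it is close to $m_1$ distinct real lines through a point $p\notin\ell_2\cup\dots\cup\ell_r$.

Now remove from $Q$ a thin band around the circle of lines through $p$, and the $2r-2$ discs belonging to $\ell_2,\dots,\ell_r$. The remainder $O$ consists of two discs with $r-1$ holes each. Then (5-1) gives $\delta+\delta'+2q\ge2(r-1-\nu)$. Here $\theta=0$, so $\rho^*\le r-1-\nu$, and we conclude as before. ∎

This completes the proof of Theorem 1.3.3.

## §6. Appendix A. The estimate for the relations among real cycles

We prove Theorem 3.1.2.

**6.1. Passing to coefficients modulo 2.** The system $\mathcal L$ descends to $Y=W^*/c$, which has finite homotopy type. Denote the left-hand side of the inequality by $I$. By (3-1),
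$$I=\sum_{j<d}(-1)^{j+1}b_j(Y;L).$$
Put $g_j=\dim\bigl(\operatorname{Tors}H^j(Y;\mathcal L)\otimes\mathbb F_2\bigr)$. Then $g_0=0$ and $b_j(Y;\mathbb F_2)=b_j(Y;L)+g_j+g_{j+1}$. Hence
$$I=\sum_{j<d}(-1)^{j+1}b_j(Y;\mathbb F_2)-g_d.\tag{6-1}$$

**6.2. Equivariant cohomology.** Let $E^j$ be the Borel equivariant cohomology of $W$ with coefficients in $\mathbb F_2$. Let $\omega\in E^1$ be the class coming from the generator of $H^1(\mathbb Z/2;\mathbb F_2)$. The Thom isomorphism for $\mathbb RW\subset W$ gives $E^j=H^j(Y;\mathbb F_2)$ for $j<d-1$, and an exact sequence
$$0\to E^{d-1}\to H^{d-1}(Y;\mathbb F_2)\to H^0(\mathbb RW;\mathbb F_2)\to E^d\to H^d(Y;\mathbb F_2).$$

The image in $E^d$ of a locally constant function $m$ on $\mathbb RW$ restricts at a real point $p$ to $m(p)\omega^d$. Indeed, $\omega^d$ is the equivariant Euler class of the normal space at $p$. Two facts follow.

1. $E^j=H^j(Y;\mathbb F_2)$ for all $j<d$.
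2. A non-zero element of $E^d$ that vanishes at all real points remains non-zero in $H^d(Y;\mathbb F_2)$.

Put $z_j=\dim\ker(\omega:E^j\to E^{j+1})$ and $z=\sum_{j<d}z_j$. The Gysin sequence
$$E^{j-1}\xrightarrow{\ \omega\ }E^j\to H^j(W;\mathbb F_2)\to E^j\xrightarrow{\ \omega\ }E^{j+1}$$
gives
$$b_j(W;\mathbb F_2)=\dim E^j-\dim E^{j-1}+z_{j-1}+z_j.\tag{6-2}$$
Sum (6-2) over odd $j<d$, and use (6-1) and fact 1. We obtain
$$I=\sum_{j<d,\ j\text{ odd}}b_j(W;\mathbb F_2)-z-g_d.\tag{6-3}$$
It remains to prove that $z+g_d\ge t$.

**6.3. The Bockstein homomorphism.** Let $\tilde x\in E^1$ be the equivariant class of $\mathcal L$. The Bockstein homomorphism associated with $\mathcal L$ is $Sq^1+\tilde x$. On $H^{d-1}(Y;\mathbb F_2)$ it factors through the elements of order at most $2$ in $H^d(Y;\mathcal L)$. Its rank there is thus at most $g_d$.

Regard the given line bundle as an equivariant real plane bundle, and let $w\in E^2$ be its second Stiefel–Whitney class. Its first class is $\omega$, so $Sq^1w=\omega w$. The class $w$ restricts to $h$ on $W$. It vanishes at each real point, because the fibre there has a non-zero invariant vector. For $1\le i\le n-1$,
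$$(Sq^1+\tilde x)(\omega^{d-1-2i}w^i)=\omega^{d-1-2i}\bigl(\tilde x+(i+1)\omega\bigr)w^i .$$

In the first case of the theorem, put $\xi_i=(\tilde x+(i+1)\omega)w^i$ for the $t$ indices with $xh^i\ne0$. In the second case $\tilde x=0$, and we put $\xi_i=w^i$ for the $t$ even indices with $h^i\ne0$. In both cases:

- the $\xi_i$ have distinct degrees, all less than $d$;
- they restrict non-trivially to $W$ and trivially to the real points;
- the classes $\omega^{d-\deg\xi_i}\xi_i$ lie in the image of the Bockstein homomorphism.

Let $S\subset E^d$ be the span of these last classes. By fact 2, $\dim S\le g_d$.

Let $\Phi$ be the free graded $\mathbb F_2[\omega]$-module on $t$ generators, mapped to $E^*$ by sending the generators to the $\xi_i$. Let $N_j$ be the kernel in degree $j$. An element of $N_j$ cannot involve a generator of degree $j$, since that generator survives restriction to $W$ while multiples of $\omega$ do not. So the element has the form $\omega y$, where $y\in\Phi^{j-1}$ is unique and maps into $\ker\omega$. Therefore
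$$\dim N_j\le\dim N_{j-1}+z_{j-1},$$
and $\dim N_d\le z$. Since $\dim\Phi^d=t$, we conclude that $g_d\ge\dim S\ge t-z$. ∎

## §7. Appendix B. The Hodge structure on the regular classes

We prove Proposition 3.1.1. Take a resolution $\tilde X\to X$ by real blow-ups with centres over $\operatorname{Sing}X$. In case (D), take it equivariant for the deck transformation. Let $h$ now be the hyperplane class with real coefficients. There is an ample class $\eta=lh-[\Sigma]$ on $\tilde X$, where $l$ is large and the divisor $\Sigma$ is supported outside $V$.

Let $P\subset H^d_c(V)\cong H_d(V)$ be the anti-invariant part in case (D), and the kernel of multiplication by $h^n$ in case (C). Then $P$ maps onto $H$. By Lemma 2.1.1, $H$ is the quotient of $P$ by its radical. By [D], the image $J$ of $P$ in $H^d(\tilde X)$ is a Hodge substructure.

We claim that $J$ is primitive. Let $a\in P$. Then $a\cup[\Sigma]=0$, since $a$ has compact support in $V$. Also $a\cup h=0$:

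- In case (D), $a$ comes from $H^d_c(\pi^{-1}U)$, and $h$ vanishes on $U$.
- In case (C), $a\cup h$ lies in $H^{d+2}_c(V)=H^{d+2}(X)=\mathbb Rh^{n+1}$, and its product with $h^{n-1}$ is zero.

Thus $a\cup\eta=0$, as claimed.

By the Hodge–Riemann relations, the Hermitian intersection form is definite of sign $(-1)^i$ on $J^{i,d-i}$, and these summands are mutually orthogonal. In particular $J$ is non-degenerate, so $J\cong H$.

The involution $c^*$ interchanges $J^{i,d-i}$ and $J^{d-i,i}$. The sum of the $J^{i,d-i}$ with $i\not\equiv n\pmod2$ is the complexification of a maximal definite subspace of sign $-\varkappa$. It does not include $J^{n,n}$, so the trace of $c^*$ on it is zero. The whole trace $T$ is therefore carried by the complementary definite subspace, of sign $\varkappa$. This gives $b^\pm(H^c)=B^\pm$.

Finally, for a projective variety of dimension $d$ with isolated singularities, $H^j(X)$ is pure of weight $j$ when $j>d$ [St]. For $j=d+1$ the weight is odd. So $c^*$ interchanges the Hodge summands in pairs and has trace zero. ∎
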